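\documentclass[10pt]{article}

\usepackage{cite}
\usepackage{amsfonts, amssymb, amsmath, amsthm}
\usepackage{fullpage}

\title{Uniqueness for reaction-diffusion equations with spatially distributed hysteresis: a proof without free boundaries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{condition}{Condition}[section]

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\numberwithin{equation}{section}

\renewcommand{\phi}{{\varphi}}
\newcommand{\oQ}{{\overline Q}}
\newcommand{\oa}{{\overline a}}
\newcommand{\ox}{{\overline x}}
\newcommand{\bbR}{{\mathbb R}}
\DeclareMathOperator{\mes}{mes}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Gurevich and Tikhomirov that
a reaction-diffusion equation with a hysteretic relay at every
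spatial point has at most one transverse solution. The proof makes
no use of free boundaries. It rests on the monotonicity of the relay
with respect to its input, and one estimate controls both the jump
of the hysteresis and its non-Lipschitz branches. The initial
configuration need not have any particular form, and only one of the
two solutions being compared has to be transverse.
\end{abstract}

\section{Introduction}

We study the equation $u_t=u_{xx}+v$ on an interval, where
$v(x,\cdot)$ is the output of a two-state relay driven by
$u(x,\cdot)$. Equations of this kind go back to a model of pattern
formation in bacterial colonies~\cite{HJ}. For set-valued versions
of the relay, solutions were constructed in~\cite{Alt,Vis86}.

For the relay itself, Gurevich, Shamin, and Tikhomirov~\cite{GST}
proved the existence of transverse solutions, that is, of solutions
whose spatial derivative does not vanish where a relay is about to
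switch. Gurevich and Tikhomirov~\cite{GT} proved that such a
solution is unique, even for a class of non-Lipschitz hysteresis
branches. Their method was carried over to systems in~\cite{GTsys}.
The survey~\cite{CGT} outlines it for constant branches and reports
on Curran's extension to higher dimensions. The existence proof was
later simplified in~\cite{ATU}, where the reader is referred
to~\cite{GT} for uniqueness.

The uniqueness arguments in~\cite{GT,GTsys,CGT} follow the free
boundary between the two states. For each of two solutions $u$ and
$\hat u$, one finds the curve on which it equals a threshold, and
expresses the hysteresis through the running maximum of that curve.
One then compares the two free boundaries and estimates $v-\hat v$
zone by zone; four zones are needed in~\cite{GT}. Other positions of
the free boundary relative to the thresholds, which may occur at
later times, are separate cases.

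In this paper, we replace all of this by one observation. Call a
relay $r$-sensitive if the inputs $u+r$ and $u-r$ bring it to
different states. Since relays preserve order, two $r$-sensitive
relays with the same initial state cannot have inputs that stay $2r$
apart. By transversality, the $r$-sensitive relays therefore occupy
a set of measure $O(r)$. If $|u-\hat u|\le r$, every other relay is
in the same state for $u$ and $\hat u$, and $u$ is further than $r$
from the singular end of the corresponding branch. The argument
involves the geometry of one solution only, treats both thresholds
together, and applies unchanged at every moment of time.

We keep the outer scheme of~\cite{GT}: bound the $L_1$ norm of
$v-\hat v$ by the maximum of $|u-\hat u|$, and then use the
smoothing property of the heat equation. For the latter, a cosine
series takes the place of the Green function estimate. The
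monotonicity of the relay is classical~\cite{KP,Vis94}. The $O(r)$
bound is an analog, for nonlinearities with memory, of the
nondegeneracy condition known in uniqueness theorems for
Heaviside-type sources (see, e.g.,~\cite{DT}).

Section~\ref{secSetting} contains the definitions and the statement
of Theorem~\ref{tUniqueness}. The theorem is proved in
Sec.~\ref{secProof}.

\section{Setting of the problem}\label{secSetting}

\subsection{Functional spaces}

Set $Q_T=(0,1)\times(0,T)$ and fix $q>3$. The space $W_q^{2,1}(Q_T)$
consists of the functions $u$ with $u,u_x,u_{xx},u_t\in L_q(Q_T)$.
For any such function, $u$ and $u_x$ are continuous on $\oQ_T$
(see~\cite[Chap.~2, Lemma~3.3]{LSU}). We need nothing else from
parabolic theory. By $\mes$ we denote the outer Lebesgue measure on
$[0,1]$.

\subsection{Hysteresis}

Let $\alpha<\beta$ be the thresholds, and let the branches
$H_1:(-\infty,\beta]\to\bbR$ and $H_2:[\alpha,\infty)\to\bbR$ be
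continuous. Our assumption on the branches is that of~\cite{GT}.

\begin{condition}\label{condH}
For some $\sigma\in[0,1)$ and every $U>0$, one can find $M=M(U)>0$
such that
\begin{align}
|H_1(u)-H_1(\hat u)|&\le \frac{M|u-\hat u|}{(\beta-u)^\sigma+(\beta-\hat u)^\sigma},
& u,\hat u&\in[-U,\beta),\label{eqH1}\\
|H_2(u)-H_2(\hat u)|&\le \frac{M|u-\hat u|}{(u-\alpha)^\sigma+(\hat u-\alpha)^\sigma},
& u,\hat u&\in(\alpha,U].\label{eqH2}
\end{align}
\end{condition}

If this holds with $\sigma=0$, it also holds with $\sigma=1/2$ and
another $M(U)$. Thus we may, and do, take $\sigma\in(0,1)$.

Given an initial configuration $\zeta_0\in\{1,2\}$ and an input
$g\in C[0,T]$, put $Y_t=\{s\in[0,t]:g(s)\notin(\alpha,\beta)\}$. The
{\it configuration} of the relay at the moment $t$ is
\begin{equation}\label{eqRelay}
\zeta(t)=\zeta(\zeta_0,g)(t)=\begin{cases}
\zeta_0 & \text{if } Y_t=\varnothing,\\
1 & \text{if } Y_t\ne\varnothing \text{ and } g(\max Y_t)\le\alpha,\\
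2 & \text{if } Y_t\ne\varnothing \text{ and } g(\max Y_t)\ge\beta,
\end{cases}
\end{equation}
and its {\it output} is $H_{\zeta(t)}(g(t))$. By the intermediate
value theorem, this agrees with the definition in~\cite{GT}, which
uses the last moment at which $g$ equals a threshold. We recall
three standard properties.

\begin{lemma}\label{lRelay}
\begin{enumerate}
\item If $\zeta(t)=1$, then $g(t)<\beta$. If $\zeta(t)=2$, then
$g(t)>\alpha$.

\item
$\zeta(\zeta_0,g)(t_0+t)=\zeta\big(\zeta(t_0),g(t_0+\cdot)\big)(t)$.

\item If $g\le\hat g$ on $[0,t]$, then
$\zeta(\zeta_0,g)(t)\le\zeta(\zeta_0,\hat g)(t)$ {\rm
(monotonicity)}.
\end{enumerate}
\end{lemma}

\begin{proof}
Assertions 1 and 2 are read off from~\eqref{eqRelay}. Next,
$\zeta(t)=2$ if and only if $g>\alpha$ on some interval $[s,t]$ such
that either $g(s)\ge\beta$, or $s=0$ and $\zeta_0=2$. This property
persists when $g$ is increased.
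\end{proof}

Now let $\xi_0:[0,1]\to\{1,2\}$ and $u\in C(\oQ_T)$. Placing a relay
at each point $x$, we obtain the {\it spatial configuration} $\xi$
and the {\it spatially distributed hysteresis} $v$:
\begin{equation}\label{eqSDH}
\xi(x,t)=\zeta(\xi_0(x),u(x,\cdot))(t),\qquad
v(x,t)=H_{\xi(x,t)}(u(x,t)).
\end{equation}
The function $v$ is bounded. We call $\phi\in C[0,1]$ {\it
consistent} with $\xi_0$ if $\xi_0=1$ wherever $\phi\le\alpha$ and
$\xi_0=2$ wherever $\phi\ge\beta$.\footnote{In the corresponding
formula of the arXiv version of~\cite{GT}, the labels 1 and 2 are
interchanged. This is a misprint, as the definition of $\zeta(0)$
and Condition~2.2 there show. Our references to numbered statements
of~\cite{GT} follow that version.}

\subsection{Reaction-diffusion equations with hysteresis}

With $v$ as in~\eqref{eqSDH}, consider the problem
\begin{equation}\label{eqProblem}
u_t=u_{xx}+v\ \text{ in } Q_T,\qquad u_x|_{x=0}=u_x|_{x=1}=0,\qquad
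u|_{t=0}=\phi.
\end{equation}

\begin{definition}
By a {\em solution} of problem~\eqref{eqProblem} in $Q_T$ we mean a
function $u\in W_q^{2,1}(Q_T)$ for which $v$ is measurable, the
equation holds a.e., and the boundary and initial conditions are
fulfilled.
\end{definition}

\begin{definition}\label{defTransverse}
Let $\phi\in C^1[0,1]$ be consistent with $\xi_0$. It is {\em
transverse} with respect to $\xi_0$ if, for every $\ox\in[0,1]$ with
$\phi'(\ox)=0$,
\begin{enumerate}
\item $\phi(\ox)=\alpha$ implies that $\xi_0\equiv1$ near $\ox$;
\item $\phi(\ox)=\beta$ implies that $\xi_0\equiv2$ near $\ox$.
\end{enumerate}
A solution $u$ in $Q_T$ is {\em transverse} if $u(\cdot,t)$ is
transverse with respect to $\xi(\cdot,t)$ for each $t\in[0,T]$.
\end{definition}

\subsection{Main result}

\begin{theorem}\label{tUniqueness}
Suppose that Condition~$\ref{condH}$ holds and $q>3$. Let $u$ and
$\hat u$ be solutions of problem~\eqref{eqProblem} in $Q_{T_0}$ with
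the same data $\phi$ and $\xi_0$. If $u$ is transverse, then
$u=\hat u$ in $Q_{T_0}$.
\end{theorem}

\begin{remark}
This contains Theorem~2.1 of~\cite{GT}. That theorem assumes in
addition that $\hat u$ is transverse and that the data are of a
prototype form, in which $\xi_0$ has a single jump, at a point $\oa$
with $\phi(\oa)=\alpha$ and $\phi'(\oa)>0$
(see~\cite[Condition~2.2]{GT}).
\end{remark}

\section{Proof of Theorem~\ref{tUniqueness}}\label{secProof}

For $r>0$, we shift the input by $\pm r$ and introduce the set of
$r$-sensitive relays:
$$
\xi_{\pm r}(x,t)=\zeta(\xi_0(x),u(x,\cdot)\pm r)(t),\qquad
E_r(t)=\{x\in[0,1]:\ \xi_{-r}(x,t)=1,\ \xi_{+r}(x,t)=2\}.
$$

\begin{lemma}\label{lSensitive}
Let $u,u_x\in C(\oQ_{T_0})$, and let $\phi=u(\cdot,0)$ be transverse
with respect to $\xi_0$. Then there are $K>0$ and $T_1\in(0,T_0]$
such that
$$
\mes E_r(t)\le Kr\quad\text{for all } r>0,\ t\in[0,T_1].
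$$
\end{lemma}

\begin{proof}
1. There is $c>0$ such that $|\phi'(x)|\ge2c$ whenever
\begin{equation}\label{eqNear}
\xi_0(x)=2,\ \ \phi(x)\le\alpha+2c\qquad\text{or}\qquad
\xi_0(x)=1,\ \ \phi(x)\ge\beta-2c.
\end{equation}
Otherwise, compactness and consistency would give points $x_n\to\ox$
with $\phi'(x_n)\to0$ and either $\xi_0(x_n)=2$,
$\phi(x_n)\to\alpha$, or $\xi_0(x_n)=1$, $\phi(x_n)\to\beta$.
Definition~\ref{defTransverse} forbids both. Using uniform
continuity, choose $T_1>0$ and a natural number $N$ such that
\begin{equation}\label{eqUC}
|u(x,s)-\phi(x)|\le c,\quad |u_x(y,s)-\phi'(x)|\le c\qquad
\text{for } |x-y|\le 1/N,\ s\in[0,T_1].
\end{equation}

2. Let $r\le c$ and $t\le T_1$. Take $x,y\in E_r(t)$ with
$|x-y|\le1/N$ and $\xi_0(x)=\xi_0(y)$. We claim that $|x-y|<2r/c$.

If $\xi_0(x)=2$, then $\xi_{-r}(x,t)=1$ forces $u(x,s)-r\le\alpha$
for some $s\le t$. If $\xi_0(x)=1$, then likewise $u(x,s)+r\ge\beta$
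for some $s\le t$. By~\eqref{eqUC}, the point $x$
satisfies~\eqref{eqNear}. Hence, between $x$ and $y$ and for all
$s\le t$, the derivative $u_x$ has the sign of $\phi'(x)$ and
$|u_x|\ge c$. Interchanging $x$ and $y$ if necessary, we get
$$
u(y,s)-u(x,s)\ge c|x-y|,\qquad s\in[0,t].
$$
If the claim failed, we would have $u(x,\cdot)+r\le u(y,\cdot)-r$ on
$[0,t]$, and monotonicity would yield
$2=\xi_{+r}(x,t)\le\xi_{-r}(y,t)=1$.

Divide $[0,1]$ into $N$ equal intervals, and split each of them
according to the value of $\xi_0$. By the claim, this cuts $E_r(t)$
into $2N$ sets of diameter at most $2r/c$. The lemma follows with
$K=4N/c$, since $Kr>1$ for $r>c$.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{tUniqueness}$]
1. Suppose that $u\ne\hat u$. Let $t_0<T_0$ be the largest number
such that $u=\hat u$ on $[0,1]\times[0,t_0]$. Both solutions have
the spatial configuration $\xi(\cdot,t_0)$ at that moment. By
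assertion~2 of Lemma~\ref{lRelay}, we can take $t_0$ as the origin
of time and the transverse pair $u(\cdot,t_0)$, $\xi(\cdot,t_0)$ as
the data $\phi$, $\xi_0$. Then Lemma~\ref{lSensitive} applies.

Let $\hat v$ be the hysteresis~\eqref{eqSDH} for $\hat u$. For
$T\in(0,T_1]$, set
$$
w=u-\hat u,\qquad h=v-\hat v,\qquad m=\|w\|_{C(\oQ_T)}.
$$
By the choice of $t_0$, we have $m>0$ for every such $T$. Fix $U$
and $B$ with $|u|,|\hat u|\le U$ and $|h|\le B$ on $\oQ_{T_0}$, and
let $M=M(U)$.

2. We show that, for $t\le T$ and $r\ge m$,
\begin{equation}\label{eqPointwise}
|h(x,t)|\le Mm\,r^{-\sigma}\quad\text{if } x\notin E_r(t).
\end{equation}
Both $u$ and $\hat u$ lie between $u-r$ and $u+r$ on $\oQ_T$. Since
$x\notin E_r(t)$, monotonicity implies that these four inputs give
the same configuration $j$ at $(x,t)$. Thus
$h=H_j(u)-H_j(\hat u)$ at this point. By assertion~1 of
Lemma~\ref{lRelay}, we have $\hat u\le u+r<\beta$ if $j=1$, and
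$\hat u\ge u-r>\alpha$ if $j=2$. So the denominator in~\eqref{eqH1}
or~\eqref{eqH2}, respectively, is at least $r^\sigma$, which
proves~\eqref{eqPointwise}.

Given $\lambda>0$, take $r=m+(Mm/\lambda)^{1/\sigma}$.
By~\eqref{eqPointwise}, the set $\{x:|h(x,t)|>\lambda\}$ lies in
$E_r(t)$. By Lemma~\ref{lSensitive}, its measure is at most
$\min(1,Kr)$. Integrating over $\lambda\in(0,B)$, we obtain for a.e.
$t\le T$
\begin{equation}\label{eqL1}
\int_0^1|h(x,t)|\,dx\le Mm+KBm+K\int_{Mm}^\infty
\Big(\frac{Mm}{\lambda}\Big)^{1/\sigma}d\lambda=km,
\end{equation}
where $k=M+KB+KM\sigma/(1-\sigma)$ is independent of $T$.

3. Let $w_n(t)=\int_0^1w(x,t)\cos(\pi nx)\,dx$, $n\ge0$. Multiply
the equation $w_t=w_{xx}+h$ by $\cos(\pi nx)$ and integrate by
parts, using the Neumann conditions. In view of~\eqref{eqL1}, the
absolutely continuous functions $w_n$ satisfy
$|w_n'+\pi^2n^2w_n|\le km$ a.e. on $(0,T)$, and $w_n(0)=0$. Hence
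$|w_n(t)|\le km\int_0^Te^{-\pi^2n^2s}\,ds$. Summing the cosine
series of $w(\cdot,t)$, we arrive at
$$
m\le km\Big(T+2\sum_{n=1}^\infty\min\big(T,(\pi n)^{-2}\big)\Big).
$$
The expression in parentheses tends to $0$ as $T\to0$. For small
$T$, this contradicts $m>0$.
\end{proof}

\end{document}
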